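\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A determinantal proof of the weak Mond conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:(\CC^n,S)\to(\CC^{n+1},0)$ have isolated instability, and suppose that $f$ has corank one or that $(n,n+1)$ are nice dimensions. We give a short proof that the image Milnor number of $f$ vanishes exactly when $f$ is stable, a statement due to Gim\'enez Conejero and Nu\~no-Ballesteros. We work on the set where the fibres of a stabilisation have maximal length. There, the vanishing cycles come from the rank drop of one explicit matrix. This replaces the logarithmic characteristic variety of the original proof, together with a dimension count that we show to be insufficient. The same method shows directly that the bifurcation set is a hypersurface.
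\end{abstract}

\maketitle

\section{Introduction}

A germ of hypersurface with isolated singularity is smooth as soon as its Milnor number is zero. This paper is about the corresponding statement for map germs $f:(\CC^n,S)\to(\CC^{n+1},0)$ with isolated instability.

Suppose that $f$ has corank one or that $(n,n+1)$ are nice dimensions, that is, $n\le14$. Then $f$ has a stable perturbation, and Mond showed in \cite{Mond1991} that its image is, up to homotopy, a wedge of $n$-spheres. Their number is the \textit{image Milnor number} $\mu_I(f)$. He also proposed an analogue of the inequality between the Tjurina and Milnor numbers.

\begin{conjecture}[Mond's conjecture]
For such a germ, $\eqA_e\text{-}\codim(f)\le\mu_I(f)$, and both numbers agree when $f$ is weighted homogeneous.
\end{conjecture}

This is known for $n=1,2$ (see \cite{MN}), and Rim\'anyi has recently settled the case of corank one monogerms with $n=3$ in \cite{Rimanyi}. The \textit{weak version} says that $\mu_I(f)=0$ if and only if $f$ is stable. Gim\'enez Conejero and Nu\~no-Ballesteros proved it for corank one in \cite[Theorem 3.9]{GN1}, and gave an argument for any corank in \cite[Theorem 2.14]{GN2}, which is the only one we know of. They write $\mu_I(f)$ as a Samuel multiplicity attached to the logarithmic vector fields of the image, and use a logarithmic characteristic variety to conclude that a certain set is a curve. The difficulty is concentrated in this last step, and Example~\ref{ex} shows that the dimension count offered for it does not suffice.

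In Section~\ref{sec:mu} we prove the weak version under the same hypotheses (Theorem~\ref{main}), with none of these objects and no result of \cite{GN2}. We look only at the set $\cZ$ where the fibres of a stabilisation have the same length as the fibre of $f$. On $\cZ$, Mather's stability criterion says that a matrix is surjective. We add one row to it, the logarithmic derivative of the discriminant of the fibre. If $f$ is unstable, the size of the new matrix forces its rank to drop along a curve, and the points of this curve count vanishing cycles. We only need $\cZ$ to be large enough, which we arrange by perturbing $f$. In Section~\ref{sec:bif}, the matrix without the extra row gives the other main result of \cite{GN2}: the bifurcation set is a hypersurface.

Several ideas are borrowed. Counting critical points by means of a determinantal locus is the method of Damon and Mond \cite{DM}, after Siersma \cite{Siersma}. It needs a free divisor, which the image is not. The move to $\cZ$ was suggested by the freeness of discriminants of finite flat maps, studied by Buchweitz, Ebeling and von Bothmer \cite{BEB}. The passage from $\cZ$ back to the image is due to Goryunov and Mond \cite{GM} and to Houston \cite{Houston1997,Houston2000} (see also \cite{LPZ}); we include the short proof. In corank one, the last multiple point space is already used to detect instability in \cite[Section 3]{GN1}. Lemma~\ref{smoothable} is a standard linkage argument in the manner of Peskine and Szpiro \cite{PS}.

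Our terminology on stability, unfoldings and versality is that of \cite{MN}.

\section{Fibres of maximal length and the image Milnor number}\label{sec:mu}

From now on, $f:(\CC^n,S)\to(\CC^{n+1},0)$ has isolated instability, and either all its branches have corank at most one or $n\le14$. The germs of a small perturbation of $f$ inherit these properties. We write
\[
Q=\OO_{\CC^n,S}/f^*\mm_{n+1}\OO_{\CC^n,S},\qquad m=\dim_\CC Q .
\]
We use four known facts about such germs.
\begin{enumerate}[(A)]
\item \textit{Mather's criterion} \cite[Chapter 3]{MN}. The germ $f$ is stable if and only if the linear map
\[
M:\CC^{n+1}\oplus Q^n\to Q^{n+1},\qquad M(v,\xi)=v-df(\xi),
\]
is surjective. In that case all its unfoldings are trivial.
\item There are finitely many stable types. They stratify the image of $f$ outside the origin, and $f$ is analytically trivial along each stratum \cite[Chapter 7]{MN}. So, at a stable point, a vector $v$ tangent to the stratum extends to a liftable vector field, and hence $M(v,\xi)=0$ for some $\xi$.
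\item The branches of a stable germ are weighted homogeneous, with positive weights, in suitable coordinates \cite[Theorem 7.6]{MN}.
\item \textit{Semicontinuity} \cite[Corollary 2.7]{GN1}. If $f'$ is the germ of a small perturbation of $f$ at a point of its image, then $\mu_I(f')\le\mu_I(f)$.
\end{enumerate}
We also use the classical bound for determinantal loci.
\begin{enumerate}[(A),start=5]
\item Consider a holomorphic family of linear maps $\CC^a\to\CC^b$, with $a\ge b-1$, on an irreducible analytic germ. The set where they are not surjective is empty or has codimension at most $a-b+1$ \cite[Theorem 13.10]{Matsumura}.
\end{enumerate}

Let $F(x,s)=(f_s(x),s)$ be a small finite representative of an unfolding of $f$. Denote by $\cX$ and $X_s$ the images of $F$ and $f_s$. For $p=(y,s)\in\cX$, let $Q_p$ and $M_p$ be the algebra and the linear map of the germ of $f_s$ at $y$. Fix functions $e_1(x),\dots,e_m(x)$ which give a basis of $Q$. By Nakayama's lemma we may assume that they generate $F_*\OO$, so they span every $Q_p$.

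\begin{definition}
The \textit{maximal length locus} of $F$ is the analytic set
\[
\cZ=\{p\in\cX:\dim_\CC Q_p=m\}.
\]
Its \textit{discriminant} is the function $\Delta(p)=\det\big(\tr(e_ae_b)\big)$ on $\cZ$, where $\tr$ is the trace of multiplication in $Q_p$. We put $\cZ^\circ=\{p\in\cZ:\Delta(p)\neq0\}$ and denote by $Z_s^\circ$ its fibre over $s$.
\end{definition}

For $p\in\cZ$ the $e_a$ are a basis of $Q_p$, and the coordinates in this basis of any function on the source are holomorphic in $p$. Thus $\Delta$ and the entries of $M_p$ are holomorphic on $\cZ$. Moreover, $p\in\cZ^\circ$ if and only if $Q_p$ is reduced, that is, $p$ has $m$ distinct preimages. Near such a point, $\cX$ consists of $m$ smooth branches and $\cZ$ is their intersection.

\begin{definition}
We say that $f$ is \textit{smoothable} if it has a one parameter unfolding $(f'_t,t)$ such that $0$ has $m$ distinct preimages by $f'_t$ for $t\ne0$.
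\end{definition}

\begin{lemma}\label{dim}
If $f$ is smoothable and $F$ has $r$ parameters, then $\dim(\cZ,0)\ge n+1+r-m$.
\end{lemma}

\begin{proof}
Consider the maximal length locus of the unfolding $f_s+f'_t-f$. Near $(0,0,t)$, with $t\neq0$, it is an intersection of $m$ hypersurfaces in $\CC^{n+2+r}$. So its dimension is at least $n+2+r-m$ at these points, and hence at the origin. Its section by $t=0$ is $\cZ$.
\end{proof}

In the next three statements $F$ is a stabilisation. That is, $s\in\CC$ and the germ of $f_s$ at $y$ is stable for all $(y,s)\in\cX-\{0\}$. The sets $X_s$ and $Z_s^\circ$ are taken inside a small closed ball $B\subset\CC^{n+1}$, whose boundary is transverse to the strata of $X_0$, and $s$ is small with respect to $B$. We write $\chi$ for the Euler characteristic with compact supports, which is additive.

\begin{lemma}[cf. \cite{Houston1997,Houston2000}]\label{houston}
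If $m\le n+2$, then $\mu_I(f)\ge|\chi(Z_s^\circ)-\chi(Z_0^\circ)|$ for $s\neq0$.
\end{lemma}

\begin{proof}
Let $A_k=\bigwedge^k(F_*\CC)$, whose stalk at $p$ is $\bigwedge^k\CC^{F^{-1}(p)}$. The exterior product with the section $1$ gives an exact sequence
\begin{equation}\label{resolution}
0\to\CC_\cX\to A_1\to\dots\to A_m\to0 .
\end{equation}

We check that $A_k[n+2-k]$ is perverse (see \cite[Chapter 5]{Dimca} for the general properties used here). By (A) and (B), the stratum of $X_s$ through $p\neq0$ has dimension at most $\dim\ker M_p=n+1-\dim Q_p$. So the support of $A_k$ has dimension at most $n+2-k$, which is the support condition. Next, $A_k$ is a direct summand of $(F_*\CC)^{\otimes k}$. This is the direct image of $\CC_W$ by a finite map, where $W$ is the $k$-fold fibre product of $F$. Now $W$ is given by $(k-1)(n+2)$ equations in a manifold of dimension $k(n+1)$, and restriction to the zeros of one function, shifted by $[-1]$, preserves the cosupport condition. Hence $\CC_W[n+2-k]$ satisfies that condition, and so do its finite direct image and the summands of the latter.

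Since $F$ is a locally trivial family outside the origin, the vanishing cycles of $A_k[n+2-k]$ with respect to $s$ form a perverse sheaf supported at a point. They are therefore concentrated in one degree, and
\[
\chi(X_s;A_k)-\chi(X_0;A_k)=(-1)^{n+1-k}\mu_k,\qquad \mu_k\ge0 .
\]
As $\chi(X_s)-\chi(X_0)=(-1)^n\mu_I(f)$, the sequence \eqref{resolution} gives $\mu_I(f)=\mu_1+\dots+\mu_m\ge\mu_m$. Finally, $A_m$ is locally constant of rank one on $\cZ^\circ$ and zero elsewhere, so $\mu_m=|\chi(Z_s^\circ)-\chi(Z_0^\circ)|$.
\end{proof}

We now add a row to $M_p$. For $p\in\cZ$ and $\xi\in Q_p^n$, define an endomorphism $T_\xi$ of the vector space $Q_p$, and a number $\lambda_p(\xi)$, by
\[
T_\xi(e_a)=\sum_{j=1}^n\xi_j\frac{\partial e_a}{\partial x_j},\qquad \lambda_p(\xi)=\tr T_\xi .
\]
Let $\Gamma\subset\cZ$ be the set where the holomorphic family of linear maps
\begin{equation}\label{matrix}
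(M_p,\lambda_p):\CC^{n+1}\oplus Q_p^n\longrightarrow Q_p^{n+1}\oplus\CC
\end{equation}
is not surjective. We put $d=n+1-m$. When $d=0$, every point of $Z_s^\circ$ is regarded as a critical point of $\Delta$ with Milnor number one.

\begin{lemma}\label{curve}
Suppose that $f$ is unstable, smoothable and not an immersion, and that $m\le n+1$. Then each $Z_s^\circ$ is smooth of dimension $d$, and $\Gamma-\{0\}$ is the set of critical points of the functions $\Delta|Z_s^\circ$. Moreover, $(\Gamma,0)$ is a curve which meets $s=0$ only at the origin.
\end{lemma}

\begin{proof}
Since $f$ is not an immersion, $\Delta(0)=0$. Take $p=(y,s)\in\cZ-\{0\}$. Then $M_p$ is surjective, so $p\in\Gamma$ if and only if $\lambda_p$ vanishes on $\ker M_p$.

Suppose first that $\Delta(p)=0$. By (C), each local factor of $Q_p$ is positively graded by an Euler vector field of the source. Let $\epsilon\in Q_p^n$ be the class of these fields. They preserve the ideal generated by the components of $f_s-y$, so $df_s(\epsilon)=0$ in $Q_p^{n+1}$, and $T_\epsilon$ is the Euler derivation of $Q_p$. Its trace is the sum of the degrees of a homogeneous basis, which is positive because $Q_p$ is not reduced. Thus
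\begin{equation}\label{euler}
M_p(0,\epsilon)=0,\qquad\lambda_p(\epsilon)\ne0,
\end{equation}
and $p\notin\Gamma$.

Suppose now that $\Delta(p)\neq0$. The $m$ branches of $X_s$ at $y$ are in general position, by stability. So $Z_s^\circ$ is smooth of dimension $d$, and the preimages $x^1,\dots,x^m$ are locally holomorphic functions on it. We have $M_p(v,\xi)=0$ if and only if $v\in T_yZ_s^\circ$ and $\xi(x^i)=dx^i(v)$ for all $i$. Also $\Delta=(\det E)^2$, where $E=\big(e_a(x^i)\big)_{i,a}$. By the chain rule, the derivative of $E$ along $v$ is $E\,T_\xi$, whence
\begin{equation}\label{dlog}
d\log\Delta(v)=2\lambda_p(\xi).
\end{equation}
So $p\in\Gamma$ if and only if $y$ is a critical point of $\Delta|Z_s^\circ$.

It follows that $\Gamma\cap\{s=0\}$ contains no irreducible curve through the origin. Indeed, $\Delta$ would be constant on it, hence zero, whereas $\Gamma-\{0\}\subset\cZ^\circ$. In particular, $\dim(\Gamma,0)\le1$.

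On the other hand, $0\in\Gamma$ by (A), because $f$ is unstable. By Lemma~\ref{dim}, $(\cZ,0)$ has a component of dimension at least $d+1$. By (E) applied to \eqref{matrix}, $\Gamma$ meets this component in codimension at most
\[
(n+1+mn)-\big(m(n+1)+1\big)+1=d .
\]
Hence $\dim(\Gamma,0)=1$.
\end{proof}

\begin{proposition}\label{positive}
Under the hypotheses of Lemma~\ref{curve}, for $s\ne0$,
\[
\mu_I(f)\ge\sum_{(y,s)\in\Gamma}\mu\big(\Delta|Z_s^\circ;y\big)>0 .
\]
\end{proposition}

\begin{proof}
Call this sum $\nu$. By Lemma~\ref{curve}, it is finite and positive, its points tend to the origin with $s$, and $\Delta|Z_0^\circ$ has no critical points. By Lemma~\ref{houston}, it is enough to show that $\chi(Z_s^\circ)-\chi(Z_0^\circ)=(-1)^d\nu$.

We first control the boundary. For $p=(y,s)\in\cZ$ with $y\in\partial B$, consider
\[
(v,\xi)\longmapsto\big(M_p(v,\xi),\lambda_p(\xi),\langle v,y\rangle\big)\in Q_p^{n+1}\oplus\CC^2,
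\]
where $\langle\ ,\ \rangle$ is the Hermitian product. This map is surjective if $s=\Delta(p)=0$. Indeed, $M_p$ is surjective, and its kernel contains both the vector $(0,\epsilon)$ of \eqref{euler} and, by (B) and the choice of $B$, a vector with $\langle v,y\rangle\ne0$. By compactness, there is $\eta>0$ such that the map is surjective whenever $|s|,|\Delta(p)|\le\eta$. By \eqref{dlog}, $\Delta$ is then a submersion on $Z_s^\circ\cap\partial B$ at all points with $|\Delta|\le\eta$.

Split $Z_s^\circ$ into $Z'_s=\{|\Delta|\ge\eta\}$ and $Z''_s=\{0<|\Delta|<\eta\}$. The set $Z'_0$ is a compact manifold with corners and $s$ is a submersion on $\cZ^\circ$. So $Z'_s$ is diffeomorphic to $Z'_0$ for small $s$, by Ehresmann's theorem.

The function $\Delta$ maps $Z''_s$ properly to a punctured disc and is a submersion on the boundary, so it is a fibration outside its finitely many critical values. The punctured disc has Euler characteristic zero. A critical point with Milnor number $\mu$ adds $(-1)^d\mu$ to the Euler characteristic of its fibre, compared with a regular fibre. Hence $\chi(Z''_0)=0$ and $\chi(Z''_s)=(-1)^d\nu$ for small $s\neq0$.
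\end{proof}

It remains to reach a smoothable germ. We use the fact that, for $c\le3$, every Artinian Gorenstein quotient $C$ of $\OO_c$ has a smoothing. This means a quotient $\OO_{c+1}/I$ which is finite and free over $\CC\{t\}$, with fibre $C$ at $t=0$ and reduced fibres for $t\ne0$. For $c\le2$ such an algebra is a complete intersection, and for $c=3$ it is defined by Pfaffians (see \cite{BE,Kleppe}).

\begin{lemma}\label{smoothable}
If all the branches of $f$ have corank at most $3$, then $f$ is smoothable.
\end{lemma}

\begin{proof}
We may treat each branch separately, and immersions are smoothable. A branch of corank $c\ge1$ is an unfolding of a germ $(h_0,\dots,h_c):(\CC^c,0)\to(\CC^{c+1},0)$ with the same algebra $Q$. So it suffices to deform the $h_i$ to functions $H_i(x,t)$ with $m$ common zeros for $t\neq0$.

After a linear change of the $h_i$, the ring $R=\OO_c/(h_1,\dots,h_c)$ is an Artinian complete intersection. It has a linear form $\sigma$ such that the pairing $\sigma(ab)$ is perfect. The annihilator $K$ of $h_0$ in $R$ has dimension $\dim R/h_0R=m$. The algebra $C=R/K$ is zero or Gorenstein, since it is isomorphic to the submodule $h_0R$ of $R$ and so its socle has dimension at most one.

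Take a smoothing $\OO_{c+1}/I$ of $C$ and lift $h_1,\dots,h_c$ to $H_1,\dots,H_c\in I$. Add to each $H_i$ the product of $t$ and a small generic linear combination of generators of $I$. The common zeros of $H_1,\dots,H_c$ are then simple for small $t\ne0$: on $V(I)$ because its fibres are reduced, and elsewhere by Sard's theorem. The ring $\mathcal R=\OO_{c+1}/(H_1,\dots,H_c)$ is free over $\CC\{t\}$, and the ideal $\mathcal K=I\mathcal R$ is a direct summand of rank $m$ which lifts $K$.

Any lift of $\sigma$ gives a perfect pairing on $\mathcal R$, so $h_0\in K^\perp$ lifts to some $H_0\in\mathcal K^\perp$. As $\mathcal K$ is an ideal, $H_0\mathcal K=0$. For $t\ne0$, the fibre of $\mathcal R$ is the algebra of functions on a finite set, and the fibre of $\mathcal K$ consists of those supported on a subset of $m$ points. Hence $H_0$ vanishes at these $m$ points.
\end{proof}

\begin{lemma}\label{reduction}
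Let $f$ be unstable. By passing finitely many times to a germ of an arbitrarily small perturbation, we can obtain an unstable germ which is either
\begin{enumerate}
\item an immersion with at most $n+2$ branches, or
\item smoothable and not an immersion, with $m\le n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Observe that we can discard branches, by translating them off the origin.

Suppose that some branch has corank at least $4$, so that $n\le14$. Keep only this branch, and add a small linear map to make its corank exactly $4$. It is then an unfolding of a germ $(h_0,\dots,h_4)$ with $h_i\in\mm_4^2$. In the $10$-dimensional space of quadratic forms in four variables, the products of two linear forms make up a closed cone of dimension $7$. As $5+7>10$, some non-trivial combination of the quadratic parts of the $h_i$ lies in this cone. After linear changes, the quadratic part of $h_0$ is a multiple of $x_4$.

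Now add $tx_4$ to $h_4$, with $t\neq0$ small. The equation $h_4+tx_4=0$ gives $x_4$ as an element of $\mm_3^2$. So the new germ has corank $3$, and it unfolds a germ $h'=(h'_0,\dots,h'_3)$ with $h'_i\in\mm_3^2$ and $h'_0\in\mm_3^3$. Its algebra satisfies $\dim Q/\mm^2=4$ and $\dim Q/\mm^3\ge7$. The cokernel of $df:Q^n\to Q^{n+1}$ maps onto that of
\[
dh':(Q/\mm^2)^3\to(Q/\mm^3)^4,
\]
which has dimension at least $28-12=16>n+1$. By (A), the new germ is unstable.

We may thus assume that all branches have corank at most $3$, so $f$ is smoothable by Lemma~\ref{smoothable}. If $m\le n+1$ we are done. Otherwise, a perturbation has $m\ge n+2$ immersive branches through the origin. We keep $n+2$ of them, which cannot be in general position.
\end{proof}

\begin{theorem}\label{main}
Let $f:(\CC^n,S)\to(\CC^{n+1},0)$ have isolated instability, and suppose that $f$ has corank one or $(n,n+1)$ are nice dimensions. Then $f$ is stable if and only if $\mu_I(f)=0$.
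\end{theorem}

\begin{proof}
If $f$ is stable, the constant unfolding is a stabilisation and $X_s=X_0$ is contractible.

Let $f$ be unstable. By (D), it is enough to prove that $\mu_I(f)>0$ in the two cases of Lemma~\ref{reduction}. Case (2) is Proposition~\ref{positive}. In case (1), $Z_s^\circ$ is the intersection of the $m$ smooth branches of $X_s$, and $\chi(Z_0^\circ)=1$. Take $s\ne0$. If $m=n+2$, then $Z_s^\circ$ is empty. If $m\le n+1$, the equations of the branches of $X_0$ define an isolated complete intersection singularity with Milnor fibre $Z_s^\circ$. It is singular, as the branches are not in general position, so its Milnor number is positive (see \cite{Looijenga}). Either way $\chi(Z_s^\circ)\ne1$, and Lemma~\ref{houston} gives $\mu_I(f)>0$.
\end{proof}

We close this section by explaining why we count dimensions on $\cZ$ and not in the ambient space. Let $G$ be a reduced equation of the image of a stabilisation, and let
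\[
FT=\{\xi(s):\ \xi\text{ a vector field on }(\CC^{n+2},0)\text{ with }\xi(G)=0\}.
\]
In \cite[Proposition 2.13]{GN2}, the set $V(FT)$ is said to be a curve whenever it is not empty. The reason given is that it is a preimage of the variety $LC(G)\subset T^*\CC^{n+2}$ cut out by these fields, which has $n+1$ local equations over $G\ne0$. However, $LC(G)$ may have a smaller component over the origin.

\begin{example}\label{ex}
Let $G=x^4+y^3z+sx^2y^2$. Writing partial derivatives as subscripts,
\begin{align*}
4xG_s&=y^2G_x-2sxyG_z, & yG_s&=x^2G_z,\\
6zG_s&=2x^2G_y-sxyG_x+2s^2x^2G_z, & 2sG_s&=yG_y-3zG_z .
\end{align*}
Setting $s=0$ shows that $G_s\notin(G_x,G_y,G_z)$. Hence $FT$ is the maximal ideal, and $V(FT)$ is a point. Yet this family has the properties on which that argument relies. It is locally trivial outside the origin, by the identities above. Each fibre is the cone over a quartic whose only singularity is of type $E_6$, so it is locally weighted homogeneous, and only finitely many analytic types occur.

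This hypersurface is not the image of a stabilisation, so it does not contradict the statement of \cite[Proposition 2.13]{GN2}. It shows that a proof has to use more about images than these properties.
\end{example}

\section{Bifurcation set}\label{sec:bif}

Let $F$ be a versal unfolding of an unstable germ $f$, with $r$ parameters, and let $\Sigma\subset\cX$ be the analytic set of points $(y,s)$ such that $f_s$ is unstable at $y$. The projection of $\Sigma$ to $\CC^r$ is finite, and its image is the bifurcation set $\mathscr B(F)$. It is a proper subset because $f$ has a stabilisation. In \cite[Section 3]{GN2}, the next result is deduced from Theorem~\ref{main} by stratified Morse theory. Here it needs no topology.

\begin{theorem}
Under the hypotheses of Theorem~\ref{main}, $\mathscr B(F)$ has pure dimension $r-1$.
\end{theorem}

\begin{proof}
It suffices to show that $\Sigma$ has dimension at least $r-1$ at a dense set of points. By Lemma~\ref{reduction} and the openness of versality, the points whose germ is smoothable with $m\le n+2$ are dense in $\Sigma$. Take one of them as the origin. By Lemma~\ref{dim}, $\cZ$ has a component of dimension at least $n+1+r-m$. By (A), $\Sigma\cap\cZ$ is the set where $M_p$ is not surjective, and by (E) its codimension in that component is at most $n+2-m$. Hence $\dim(\Sigma,0)\ge r-1$.
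\end{proof}

\end{document}
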